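\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\sg}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} #2.\par}

\begin{document}
\title{Furstenberg estimates with three and four ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a planar Katz--Tao set of dimension $s$, and let $\sg=\min\{s,2-s\}$. We show that if every point of $P$ lies in three transverse families of $M$ tubes, then there are essentially at least $M^{1+\min\{\sg/2,1/4\}}|P|^{1/2}$ tubes. This improves the exponent $1+\sg/4$ of Demeter and O'Regan for every $s\ne1$, and it is sharp for all $M$ when $\sg\le1/2$. With four or more families, the exponent $1+\sg/2$ holds if and only if $\sg\le2/3$. We also lower their exponent for approximate rectangles from $7/3$ to $11/5$, and prove their conjecture on the linear fourth energy on the paraboloid.
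\end{abstract}
\maketitle

\section{Introduction}

The discretised Furstenberg problem asks how small a family $\T$ of $\de$-tubes can be if each point of a planar set $P$ lies in $M$ of the tubes. When $P$ and the directions through its points both satisfy Frostman conditions, the answer was found by Ren and Wang \cite{RW}, following Orponen and Shmerkin \cite{OS23}. Weaker hypotheses on $P$ are studied in \cite{OS26}. This paper concerns weaker hypotheses on the directions.

Suppose that $P$ is a $(\de,s)$-KT set with $|P|\sim\de^{-s}$ (see Section \ref{sec.prelim} for the terminology), and put
\[
\sg=\min\{s,2-s\}.
\]
Up to small losses, there are two benchmarks. If each point lies in two transverse families of $M$ tubes, then counting pairs of tubes gives $|\T|\gtrsim M|P|^{1/2}$. If the directions through each point satisfy a quantitative two-ends condition, then a theorem of Wang and Wu \cite{WW} gives
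\begin{equation}\label{eq.bench}
|\T|\gtrsim M^{1+\sg/2}|P|^{1/2}.
\end{equation}
Demeter and O'Regan \cite[Theorem 1.3]{DO26} proved that three transverse families give half of this gain, namely $|\T|\gtrsim M^{1+\sg/4}|P|^{1/2}$. They record a related qualitative result of Ren and Shmerkin, and an example of Orponen which shows that their exponent is sharp for $s=1$. We show that it is sharp for no other $s$, and that the whole gain in \eqref{eq.bench} is often available.

\subsection{Incidence theorems}

\begin{definition}
The pair $(P,\T)$ is \emph{$(M,c)$-$k$-ends} if each $p\in P$ is incident to subfamilies $\T_1(p),\dots,\T_k(p)\subset\T$, each with at least $M$ members, such that tubes from different subfamilies make an angle at least $c$.
\end{definition}

\begin{theorem}\label{thm.three}
Let $0<s<2$ and $\eta>0$. There is $\e>0$ such that, for all small $\de$, the following holds. If $P$ is a $(\de,s)$-KT set with $|P|\sim\de^{-s}$ and $(P,\T)$ is $(M,\de^\e)$-three-ends, then
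\[
|\T|\ge\de^\eta M^{1+\min\{\sg/2,\,1/4\}}|P|^{1/2}.
\]
\end{theorem}

\begin{theorem}\label{thm.four}
In the same setting, if $(P,\T)$ is $(M,\de^\e)$-four-ends, then
\[
|\T|\ge\de^\eta M^{1+\min\{\sg/2,\,1/3\}}|P|^{1/2}.
\]
\end{theorem}

Let $\gamma_k(s)$ be the supremum of those $\gamma$ for which $k$ ends imply, in this sense, that $|\T|\ge\de^\eta M^{1+\gamma}|P|^{1/2}$.

\begin{proposition}\label{prop.sharp}
Let $k\ge3$ and $0<s<2$.
\begin{enumerate}
\item $\gamma_k(s)\le\sg/2$, and there are examples for every $1\le M\le\de^{-1}$.
\item $\gamma_k(1)\le\frac{k-2}{2(k-1)}$.
\item If $\sg>2/3$, then $\gamma_k(s)<\sg/2$.
\item If $\sg\ge2/3$, then $\gamma_3(s)\le1-\frac{3\sg^2}{6\sg-2}\le\frac13$.
\end{enumerate}
\end{proposition}

Thus Theorem \ref{thm.three} is sharp for $s\le1/2$, for $s\ge3/2$ and for $s=1$. Theorem \ref{thm.four} is sharp for $s\le2/3$, for $s\ge4/3$ and for $s=1$. Moreover, for every $k\ge4$,
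\[
\gamma_k(s)=\sg/2\quad\text{if and only if}\quad\sg\le2/3.
\]
So four ends already give \eqref{eq.bench} whenever any finite number of ends does. We do not determine $\gamma_3(s)$ for $1/2<\sg<1$, where our results place it between $1/4$ and $1/3$.

Both theorems are cases of the following statement, in which $P$ may have any cardinality and any Katz--Tao constant.

\begin{proposition}\label{prop.main}
Let $k\in\{3,4\}$, $0<s<2$ and $\eta>0$, and put $\gamma=\frac12\min\{\sg,\frac{k-2}{k-1}\}$. There is $\e>0$ such that, for all small $\de$, every $(M,\de^\e)$-$k$-ends pair $(P,\T)$ in which $P$ is a $(\de,s,C)$-KT set satisfies
\[
|\T|\ge\de^\eta C^{-1}M^{1+\gamma}\de^{s/2}|P|.
\]
\end{proposition}

For $k=3$ the loss can also be written as $\de^{O(\e)}$, as in \cite{DO26}. To see this, pigeonhole the three families into arcs of length $\de^{A\e}$, with $A$ a large constant. Then apply a linear map of distortion $\de^{-O(\e)}$ which takes their centres to three fixed directions, and use the proposition.

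\subsection{Approximate rectangles}

A quadruple $(p_1,p_2,p_3,p_4)$ of points in the plane is a \emph{$\de$-approximate rectangle} if
\[
|p_1-p_2+p_3-p_4|\lesssim\de\quad\text{and}\quad|(p_2-p_1)\cdot(p_4-p_1)|\lesssim\de.
\]

\begin{theorem}\label{thm.rect}
For each $\eta>0$ there is $\e>0$ such that, for all small $\de$, the following holds. Let $S_1,\dots,S_4$ be $(\de,1)$-KT sets at mutual distance at least $\de^\e$. Then $S_1\times\dots\times S_4$ contains at most $\de^{-11/5-\eta}$ $\de$-approximate rectangles.
\end{theorem}

The previous exponent was $7/3$ \cite[Theorem 1.5]{DO26}. The conjectured exponent is $2$, as for exact rectangles \cite{PS}, and we do not reach it.

\subsection{Energy estimates on the paraboloid}

Let $\Phi(p)=(p,|p|^2)$ and $\mathbb P^2=\Phi([-1,1]^2)$. For a finite set $P\subset\mathbb P^2$, let $\mathrm E_{4,\de}(P)$ be the number of quadruples in $P^4$ whose alternating sum is $O(\de)$.

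\begin{theorem}\label{thm.energy}
Let $1\le s\le2$ and $\eta>0$. Every $(\de,s)$-KT set $P\subset\mathbb P^2$ satisfies
\[
\mathrm E_{4,\de}(P)\lesssim_\eta\de^{-\max\{1+3s/2,\ 3s-1\}-\eta}.
\]
\end{theorem}

The examples in \cite[Section 6]{DO26} show that this exponent is sharp. The theorem completes the proof of \cite[Conjecture 6.2]{DO26}. That paper proves the case $s\le1$ by decoupling, notes that the case $s\ge3/2$ follows from \cite{FR}, and leaves $1<s<3/2$ open. Theorem \ref{thm.energy} also gives the conjecture for separated sets, \cite[Conjecture 6.1]{DO26}, for $s\ge4/3$.

\section{Preliminaries}\label{sec.prelim}

Point sets are $\de$-separated and lie in a fixed bounded region. Such a set $P$ is a \emph{$(\de,s,C)$-KT set} if $|P\cap B(x,r)|\le C(r/\de)^s$ for all $x$ and all $r\ge\de$. We drop $C$ when $C\sim1$. A $\de$-tube is the $\de$-neighbourhood of a line, its \emph{core}, inside the bounded region. The cores of a family of tubes are $\de$-separated in the space of lines. A point and a tube are incident if the core passes within $O(\de)$ of the point. Directions are taken modulo $\pi$. We write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$.

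Our one deep input is the dual form of \cite[Theorem 1.5]{WW}. The dependence on $C$ follows by random sampling, and is also recorded in \cite[Section 2]{DO25}.

\begin{theorem}[Wang--Wu]\label{thm.ww}
Let $0<t<2$ and $0<\e_2<\e_1<1$, and let $P$ be a $(\de,t,C)$-KT set. For each $p\in P$, let $\T(p)$ consist of at least $M$ tubes incident to $p$. Suppose that their directions form a $(\de,\min\{t,2-t\},K)$-KT set, and that no arc of length $\de^{\e_1}$ contains more than $\de^{\e_2}|\T(p)|$ of them. Then
\[
\Big|\bigcup_{p\in P}\T(p)\Big|\gtrsim_{t,\e_1,\e_2}\de^{2\e_1}C^{-1}K^{-1/2}M^{3/2}\de^{t/2}|P|.
\]
\end{theorem}

\subsection{Limiting entropies}

We prove our estimates by contradiction, starting from a sequence of counterexamples along which $\de\to0$ and $\e\to0$. We pass to subsequences without comment, and write $\lg X$ for the limit of $\log X/\log(1/\de)$. We fix an integer $N=N(\de)$ tending to infinity very slowly; in particular $N\e\to0$. Errors of a factor $\de^{o(1)}$ in separation or incidence can be removed by changing the scale by such a factor, and do not affect $\lg$.

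For each $\de$ we shall have a finite set $\Omega$ with $|\Omega|\le\de^{-O(1)}$. A \emph{variable} is a map defined on $\Omega$. Our variables depend on at most two scale exponents, which are rounded to multiples of $1/N$. Hence their number, including all tuples formed from them, is at most some $K=K(N)$.

We \emph{uniformise} $\Omega$ in the usual way; compare \cite[Lemma 8.1]{WZ}. Dyadic pigeonholing gives a subset of density $\lambda\ge(O(\log(1/\de)))^{-K}$ on which, for each variable, the size of the fibre in $\Omega$ is constant up to a factor $2$. We then repeatedly delete any fibre of which less than a fraction $\lambda/(2K)$ remains. This removes at most $\lambda|\Omega|/2$ elements. If $N$ grows slowly enough, we keep a $\de^{o(1)}$ fraction of $\Omega$, and a $\de^{o(1)}$ fraction of every surviving fibre. We call the new set $\Omega$ again.

Let $h$ be Shannon entropy for the uniform measure on $\Omega$, divided by $\log(1/\de)$, and let $H=\lim h$. All our entropies are Lipschitz in the scale exponents up to $o(1)$, so one subsequence serves for all exponents. The limit $H$ obeys the usual entropy inequalities. By uniformity it also counts:
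\begin{equation}\label{eq.count}
\text{each value of $Y$ occurs with $\de^{-H(X|Y)+o(1)}$ values of $X$.}
\end{equation}
We say that $Y$ \emph{determines} $X$ if $H(X|Y)=0$.

\subsection{Flags}

A \emph{flag} is a variable $(p,\theta)$, where $p$ is a point of a $(\de,s,C)$-KT set and $\theta$ is a direction. Let $p^a$ be the square of side $\de^a$ in a fixed grid which contains $p$. Define the arc $\theta^b$ of length $\de^b$ in the same way. For $0\le a\le c\le1$, tile the plane with $\de^c\times\de^a$ rectangles whose long sides point along the centre of $\theta^{c-a}$. Let $\Pi(a,c)$ be the pair formed by $\theta^{c-a}$ and the tile containing $p$. Then $\Pi(a,c)$ and $p^{a'}$ determine $\Pi(a',c')$ whenever $a\le a'\le c'\le c$. Put
\[
f(a)=H(p^a),\qquad\phi(b)=H(\theta^b|p),
\]
\[
u(a,c)=f(1)-H(p\,|\,\Pi(a,c))=H(\Pi(a,c))-\phi(c-a).
\]
The function $\phi$ is nondecreasing and $1$-Lipschitz, with $\phi(0)=0$. Branching functions in several parameters, like $u$, come from Cohen, Pohoata and Zakharov \cite{CPZ}; closely related entropies are used by Zhao and Zhao \cite{ZZa,ZZb}.

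It is convenient to normalise. Let $d=s-f(1)+\lg C$ and
\[
F(a)=f(a)-sa+d,\qquad W(a,c)=2u(a,c)-s(a+c)+2d.
\]
The Katz--Tao condition says that $F\ge0$. In particular $d\ge0$.

The first lemma is a scale-by-scale form of the bilinear count in \cite[Section 3]{DO26}, written with local entropy averages as in \cite{HS}.

\begin{lemma}\label{lem.local}
Let $(p,\theta_1),\dots,(p,\theta_k)$ be flags with the same point. Suppose that throughout $\Omega$ each $\theta_i$ is within $O(\de^{1/N})$ of a fixed direction $v_i$, and that the $v_i$ are $\gtrsim\de^{O(\e)}$-separated. Then there are functions $\ka_i$ on $[0,1]$ such that, almost everywhere,
\begin{equation}\label{eq.kappa}
\ka_i+\ka_j\ge0\quad(i\ne j),\qquad|\ka_i|\le\min\{s+F',\,2-s-F'\},
\end{equation}
and such that, for all $0\le a\le c\le1$,
\begin{equation}\label{eq.window}
W_i(a,c)\ge F(a)+F(c)+\int_a^c\ka_i.
\end{equation}
\end{lemma}

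\begin{proof}
Let $\pi_i$ be the orthogonal projection along $v_i$. Consider the step functions whose values on $[t,t')$, for $t=j/N$ and $t'=(j+1)/N$, are
\[
Nh(p^{t'}|p^t)\qquad\text{and}\qquad Nh\big(p^{t'}\,\big|\,p^t,(\pi_ip)^{t'}\big).
\]
The first converges weakly to $f'$. Let $\alpha_i$ be a weak limit of the second. Given $p^t$, each projection takes $O(\de^{-1/N})$ values, and each of these is shared by $O(\de^{-1/N})$ values of $p^{t'}$. Two different projections leave only $O(\de^{-O(\e)})$ values of $p^{t'}$. Since $N\e\to0$, we obtain
\begin{equation}\label{eq.alpha}
(f'-1)^+\le\alpha_i\le\min\{1,f'\},\qquad\alpha_i+\alpha_j\le f'\quad(i\ne j).
\end{equation}
So $\ka_i=f'-2\alpha_i$ satisfies \eqref{eq.kappa}.

If $a\le t<t'\le c$, then $\Pi_i(a,c)$ and $p^t$ leave $O(1)$ values of $(\pi_ip)^{t'}$. The chain rule therefore gives $H(p|\Pi_i(a,c))\le f(1)-f(c)+\int_a^c\alpha_i$, which is \eqref{eq.window}.
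\end{proof}

Informally, $\ka_i(a)<0$ means that at scale $\de^a$ the points line up along $v_i$. At each scale this can happen for only one $i$.

The second lemma is Theorem \ref{thm.ww} after the rescaling used in \cite[Theorem 1.5]{DO25} and \cite[Section 5]{DO26}.

\begin{lemma}\label{lem.ww}
Let $0\le a\le c\le1$ and $b=c-a$. Let $e$ be the largest zero of $\phi$ in $[0,b]$, and let $L=b-e$. Suppose that $0<t<2$ and
\[
\phi(b)-\phi(b')\le\min\{t,2-t\}(b-b')\qquad\text{for }e\le b'\le b.
\]
Then
\begin{equation}\label{eq.ww}
W(a,c)\ge\phi(b)+\min_{0\le y\le L}\big[W(a+y,a+y+e)+(t-s)(L-2y)\big].
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $L>0$. Write $U(y)=u(a+y,a+y+e)$. Fix a value of $\Pi(a,a+e)$, and map its tile affinely onto the unit square. The tiles $\Pi(a+y,a+y+e)$ that occur with it become $\de^y$-squares, and the tiles $\Pi(a,c)$ become $\de^L$-tubes. We regard the $\de^L$-squares as points.

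Since $\phi(e)=0$, \eqref{eq.count} shows that the number of points has exponent $U(L)-U(0)$, and the number of tubes has exponent $u(a,c)+\phi(b)-U(0)$. The points form a $(\de^L,t,C')$-KT set with
\[
\lg C'=\max_{0\le y\le L}\,[U(L)-U(y)-t(L-y)].
\]

For each point choose one value of $p$ occurring with it, and take the tubes occurring with both. Their number has exponent $\phi(b)$. The number with rescaled direction in a given arc of length $\de^y$ has exponent at most $\phi(b)-\phi(e+y)$. So Theorem \ref{thm.ww} applies at scale $\de^L$ with $K=\de^{-o(1)}$. Its two-ends hypothesis holds for every $\e_1>0$, with some $\e_2>0$, because $\phi(e+\e_1L)>0$. Letting $\e_1\to0$ after $\de\to0$, we get
\[
u(a,c)+\phi(b)\ge U(L)-\lg C'-tL/2+3\phi(b)/2.
\]
That is, $2u(a,c)\ge\phi(b)+\min_y[2U(y)+t(L-2y)]$, which is \eqref{eq.ww}.
\end{proof}

\section{Proof of Proposition \ref{prop.main}}

\noindent\textit{Proof outline.}
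The exponent $\sg/4$ in \cite{DO26} comes from two losses. Half of the gain pays for the alignment of $P$ with one family, and a factor $\sg$ pays for the Katz--Tao constant of the directions. We show that these losses occur on separate ranges of scales.

For $s\le1$, let $\de^x$ be the diameter of the set of points on a typical tube. Each tube sees only one $\de^x$-ball. If this holds for two transverse families, then the bilinear count gains a power at the scales above $\de^x$, with nothing to pay for alignment. Below $\de^x$ the points on a tube have two ends, and counting pairs of them removes the Katz--Tao loss. For $s>1$ the same happens with the order of the scales reversed, and the high--low method replaces the count of pairs.

\subsection{Pre-processing}

Take a sequence of counterexamples. We may assume that $C\lesssim\de^{-2}$. After pigeonholing, at a cost of $\de^{o(1)}$ in $|P|$ and $M$, the directions of $\T_i(p)$ lie in an arc of length $\de^{1/N}$ which does not depend on $p$. These $k$ arcs are $\gtrsim\de^\e$-separated. Fix $0<\nu<1$ and put $m=\lg M-\nu$.

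If $s\le1$, shrink each $\T_i(p)$ to have exactly $M$ members.

If $s>1$, we modify the families as follows. Let $n_i(p,\rho)$ be the number of tubes in $\T$ whose direction is in the $i$-th arc and whose core passes within $\rho$ of $p$. Let $A\de$ be the distance allowed in an incidence. Among the radii $\rho=2^jA\de$ with $j\ge0$, choose one that maximises $\rho^{\nu-1}n_i(p,\rho)$; necessarily $\rho\lesssim1$. After pigeonholing, this radius $\rho_i$ is independent of $p$, and $n_i(p,\rho_i)\sim n_i$ for some number $n_i$. Replace $\T_i(p)$ by the tubes counted in $n_i(p,\rho_i)$, and define $x_i\in[0,1]$ by $\rho_i=\de^{1-x_i+o(1)}$. Maximality gives
\begin{equation}\label{eq.max}
\lg n_i\ge m+x_i,\qquad n_i(p,\lambda\rho_i)\lesssim\lambda^{1-\nu}n_i\quad(\lambda\ge1).
\end{equation}

In both cases let $\Omega$ be the set of tuples $(p,T_1,\dots,T_k)$ with $T_i\in\T_i(p)$, and uniformise it. Then $f(1)=\lg|P|$ and $H(T_i|p)=\lg|\T_i(p)|$. The direction $\theta_i$ of $T_i$ gives a flag $(p,\theta_i)$, and Lemma \ref{lem.local} applies to these flags. Put
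\[
I=\lg|\T|-m,\qquad g=2I-s+2d.
\]
We shall prove that
\begin{equation}\label{eq.goal}
g\ge\min\Big\{\sg,\frac{k-2}{k-1}\Big\}\,m.
\end{equation}
This says that $\lg|\T|\ge(1+\gamma)m-s/2+\lg|P|-\lg C$, which is the desired contradiction once $\nu$ is small in terms of $\eta$.

The next lemma is the main new step. Its proof uses Kaufman's count of pairs \cite{Kau} for $s\le1$, and the high--low method of Guth, Solomon and Wang \cite{GSW} for $s>1$.

\begin{lemma}\label{lem.edge}
For each $i$ there is $x_i\in[0,1]$ such that $\phi_i(1-x_i)\ge m-x_i$ and, for all $0\le b\le1-x_i$,
\begin{equation}\label{eq.edge}
g\ge\sg x_i+W_i(J)+2\big(\phi_i(1-x_i)-\phi_i(b)\big)-\sg(1-x_i-b).
\end{equation}
Here $J=(x_i,x_i+b)$ if $s\le1$, and $J=(1-x_i-b,1-x_i)$ if $s>1$.
\end{lemma}

\begin{proof}
We drop the index $i$.

\smallskip
\emph{The case $s\le1$.} Here $T$ and $\Pi(0,1)$ determine each other, and $\phi(1)=H(T|p)\ge m$. Let $x$ be the largest exponent such that $T$ determines $p^x$. Then $\phi(1-x)\ge m-x$, as $\phi$ is $1$-Lipschitz. Put $Z=\Pi(x,x+b)$, which is determined by $T$. We claim that
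\begin{equation}\label{eq.pairs}
H(p|T)+\phi(1-x)-\phi(b)\le H(p|Z).
\end{equation}

This is trivial if $x=1$, so let $0<\tau<1-x$ and fix a value of $Z$. The number of pairs $(p,\theta^{1-x})$ occurring with it has exponent $H(p|Z)+\phi(1-x)-\phi(b)$. For each such pair, choose a tube $T$ occurring with it and with $Z$. The number of points $p'$ occurring with $(Z,T)$ has exponent $H(p|T)$. Most of them are further than $\de^{x+\tau}$ from $p$, because $H(p^{x+\tau}|T)>0$. Two points this far apart leave at most $\de^{-\tau-o(1)}$ possibilities for $\theta^{1-x}$. Counting the pairs $(p,p')$ gives
\[
H(p|Z)+\phi(1-x)-\phi(b)+H(p|T)-\tau\le2H(p|Z),
\]
and \eqref{eq.pairs} follows.

Now $I\ge H(T)-H(T|p)=f(1)-H(p|T)$. So \eqref{eq.pairs} gives $I\ge u(x,x+b)+\phi(1-x)-\phi(b)$, which is \eqref{eq.edge}.

\smallskip
\emph{The case $s>1$.} Use the $x$ chosen above, and put $c=1-x$ and $n_0=\lg n=H(T|p)$. Given $p$ and $\theta^c$, there are at most $\de^{-2x-o(1)}$ possibilities for $T$. Hence $\phi(c)\ge n_0-2x\ge m-x$. Also $H(T)-n_0\le I-x$, by \eqref{eq.max}. So \eqref{eq.edge} will follow, on taking $a=c-b$, from
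\begin{equation}\label{eq.highlow}
u(a,c)-a+\phi(c)-\phi(c-a)\le H(T)-n_0\qquad(0\le a\le c).
\end{equation}
This is trivial if $c=0$, so assume that $c>0$.

The tube $T$ determines $Y=\Pi(0,c)$. Let $q=H(T|Y)$. Each of the $\de^{-\phi(c)+o(1)}$ values of $Y$ occurring with $p$ occurs with $\de^{-q+o(1)}$ tubes, and all these tubes pass within $\de^{-o(1)}\rho$ of $p$. By \eqref{eq.max},
\begin{equation}\label{eq.q}
q\le n_0-\phi(c).
\end{equation}

Let $0<\tau<c$ and $K=\de^{-\tau}$. Take a Schwartz function $\psi\ge1_{[-1,1]}$ on $\R$ with compact Fourier support. Split it smoothly in frequency as $\psi=\psi^{\rm lo}+\psi^{\rm hi}$, so that
\[
|\psi^{\rm lo}(t)|\lesssim K^{-1}(1+|t|/K)^{-2},\qquad
\operatorname{supp}\widehat{\psi^{\rm hi}}\subset\{K^{-1}\le|\xi|\lesssim1\}.
\]
Let $\ell_T$ be the signed distance from the core of $T$. For each value $\omega$ of $\theta^{c-a}$, put
\[
G_\omega(z)=\sum_T\psi(\ell_T(z)/\rho),
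\]
where the sum is over the tubes occurring in $\Omega$ with direction in $\omega$. Define $G_\omega^{\rm lo}$ and $G_\omega^{\rm hi}$ correspondingly.

Put $\mu=n_0-\phi(c-a)$. Each $p$ occurs with $\de^{-\phi(c-a)+o(1)}$ arcs $\omega$, and $G_\omega(p)\ge\de^{-\mu+o(1)}$ for each of them. On the other hand, \eqref{eq.max} gives
\[
\sum_\omega|G_\omega^{\rm lo}(p)|\lesssim K^{-1}\sum_{j\ge0}4^{-j}n(p,2^jK\rho)\lesssim K^{-\nu}n.
\]
Therefore $|G_\omega^{\rm hi}(p)|\ge\de^{-\mu+o(1)}$ for most of the pairs $(p,\omega)$ that occur. By uniformity, these pairs account for $\de^{-H(X)+o(1)}$ values of $X=\Pi(a,c)$.

Let $w$ be a Schwartz function on $\R^2$ which is at least $1$ on our bounded region and has Fourier support in the unit ball. Up to factors $\de^{o(1)}$, the Fourier support of $wG_\omega^{\rm hi}$ lies in a box dual to the tiles $X$ with arc $\omega$. By the local constancy of such functions,
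\[
\de^{-H(X)-2\mu}\le\de^{-a-c-o(1)}\sum_\omega\|wG_\omega^{\rm hi}\|_2^2.
\]
Divide each $\omega$ into arcs of length $\rho$. The corresponding parts of $wG_\omega^{\rm hi}$ have Fourier supports with overlap $O(K)$, since their frequencies have size $\gtrsim(K\rho)^{-1}$. For the tubes belonging to one such arc,
\[
\sum_T|\psi^{\rm hi}(\ell_T(z)/\rho)|\le\de^{-q-o(1)}(1+|z|),
\]
by the definition of $q$. For a single tube, the integral of $(1+|z|)|w(z)|^2|\psi^{\rm hi}(\ell_T(z)/\rho)|$ is $O(\rho)$. It follows that
\[
\sum_\omega\|wG_\omega^{\rm hi}\|_2^2\le K\rho\,\de^{-q-H(T)-o(1)}.
\]
Letting $\tau\to0$, we conclude that $H(X)+2\mu\le a+q+H(T)$. Substituting $H(X)=u(a,c)+\phi(c-a)$ and \eqref{eq.q} gives \eqref{eq.highlow}.
\end{proof}

\subsection{Proof of Proposition \ref{prop.main}}

If $s>1$, we now reverse the scales: we replace $W_i(a,c)$, $F(a)$ and $\ka_i(a)$ by $W_i(1-c,1-a)$, $F(1-a)$ and $\ka_i(1-a)$. This preserves \eqref{eq.window}. It turns \eqref{eq.ww} for the parameter $2-t$ into \eqref{eq.ww} for the parameter $t$, with $\sg$ in place of $s$. So for every $s$ we have \eqref{eq.window}, \eqref{eq.ww} with $\sg$ in place of $s$, \eqref{eq.edge} with $J=(x_i,x_i+b)$, and
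\begin{equation}\label{eq.size}
F\ge0,\qquad\ka_i+\ka_j\ge0\quad(i\ne j),\qquad|\ka_i|\le\sg+F'.
\end{equation}
Order the families so that $x_1\le\dots\le x_k$, and put
\[
x=x_{k-2},\qquad A_i=\int_x^1\ka_i^-.
\]

\step{1}{The last two families}
Let $i\in\{k-1,k\}$. By \eqref{eq.edge} with $b=1-x_i$, then \eqref{eq.window}, and then \eqref{eq.size},
\[
g\ge\sg x_i+F(x_i)+\int_{x_i}^1\ka_i\ge\sg x+F(x)+\int_x^1\ka_i.
\]
At almost every point at most one of the $\ka_j$ is negative, and each of the others is at least its modulus. Hence $\frac12(\ka_{k-1}+\ka_k)\ge\sum_{j\le k-2}\ka_j^-$, and averaging gives
\begin{equation}\label{eq.last}
g\ge\sg x+F(x)+\sum_{j\le k-2}A_j.
\end{equation}
This proves \eqref{eq.goal} if $x\ge m$. From now on assume that $x<m$.

\step{2}{A bound for one family}
Fix $i$ and put $b_0=1-x_i$. Let $e$ be the largest zero of $\phi_i$ in $[0,b_0]$. For $\sg\le t\le1$, define the continuous function
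\[
Q(t)=\max_{e\le b\le b_0}\big[\phi_i(b_0)-\phi_i(b)-\sg(b_0-b)+(t-\sg)(b-e)\big].
\]
Taking $b=b_0$ shows that
\begin{equation}\label{eq.Q}
Q(t)\ge(t-\sg)(b_0-e),\qquad\text{where }b_0-e\ge\phi_i(b_0)\ge m-x_i.
\end{equation}
A maximising $b$ minimises $\phi_i(b)-tb$ on $[e,b_0]$. So Lemma \ref{lem.ww} applies to $W_i(x_i,x_i+b)$. Inserting its conclusion into \eqref{eq.edge} gives
\begin{equation}\label{eq.one}
\begin{split}
g\ge{}&m-(1-\sg)x_i+Q(t)\\
&+\min_{0\le y\le b_0-e}\big[W_i(x_i+y,x_i+y+e)-2(t-\sg)y\big].
\end{split}
\end{equation}
For $i=k-2$ we take $t=\sg$ and use \eqref{eq.window}. The result is
\begin{equation}\label{eq.simple}
g\ge m-(1-\sg)x-A_{k-2}.
\end{equation}

\step{3}{Three ends}
If $k=3$, then adding \eqref{eq.last} and \eqref{eq.simple} gives
\[
2g\ge m+(2\sg-1)x\ge\min\{1,2\sg\}\,m,
\]
which is \eqref{eq.goal}.

\step{4}{Four ends}
Let $k=4$. We must also use the first family, which may be aligned with $P$ on the interval $[x_1,x]$. Put $z=x-x_1$ and $\lambda=\max\{1-\sg,2\sg-1\}$, and note that $\sg-\lambda\le\min\{\sg/2,1-\sg\}$. By \eqref{eq.window} and \eqref{eq.size},
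\[
W_1(a,c)\ge-A_1-F(x)-\sg(x-a)^+.
\]
So \eqref{eq.one} with $i=1$ gives
\[
g\ge m-(1-\sg)x_1-A_1-F(x)+Q(t)-B(t),
\]
where
\[
B(t)=\max_{0\le y\le b_0-e}\big[\sg(z-y)^++2(t-\sg)y\big].
\]

We claim that $Q(t)-B(t)\ge-\lambda z$ for some $t$. If $Q(\sg)\ge(\sg-\lambda)z$, take $t=\sg$, for which $B(t)=\sg z$. Otherwise, by \eqref{eq.Q} and $z\le m-x_1$, there is $t\in[\sg,2\sg-\lambda]$ with $Q(t)=(\sg-\lambda)z$. For $y\le z$ the bracket in $B(t)$ is at most $\sg z$, since $2(t-\sg)\le\sg$. For $y\ge z$ it is at most $2Q(t)\le\sg z$, by \eqref{eq.Q}. This proves the claim.

Since $1-\sg\le\lambda$, we obtain $g\ge m-\lambda x-A_1-F(x)$. Adding \eqref{eq.last} and \eqref{eq.simple} gives
\[
3g\ge2m-(2-3\sg)^+x\ge\min\{2,3\sg\}\,m.
\]
This is \eqref{eq.goal}, and Proposition \ref{prop.main} is proved.\qed

\section{Proofs of Theorems \ref{thm.rect} and \ref{thm.energy}}

As observed in \cite{DO26}, a quadruple is a $\de$-approximate rectangle exactly when
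\[
\Phi(p_1)-\Phi(p_2)+\Phi(p_3)-\Phi(p_4)=O(\de),
\]
with a change in the implied constants. Any three vertices therefore determine the fourth, and there is an approximate right angle at every vertex. Indices of vertices are read modulo $4$.

\begin{lemma}\label{lem.rect}
Let $1\le s\le2$. Let the variable $R=(p_1,\dots,p_4)$ be a $\de$-approximate rectangle with each vertex in a $(\de,s)$-KT set. Suppose that $|p_2-p_1|=\de^{a+o(1)}$ and $|p_4-p_1|\le\de^{a-o(1)}$, where $0\le a<1/2$. Let $\theta$ be the direction of $p_2-p_1$, and let $W_{i,1}$ and $W_{i,2}$ belong to the flags $(p_i,\theta)$ and $(p_i,\theta^\perp)$. Then there are intervals $[a_{ij},c_{ij}]\subset[0,1]$, whose lengths depend only on $i$, such that
\[
H(R)\le3s-1-\frac18\sum_{i=1}^4\sum_{j=1}^2\big[W_{i,j}(a_{ij},c_{ij})+(s-1)(a_{ij}+c_{ij})\big].
\]
\end{lemma}

\begin{proof}
Put $c=1-a$ and $b=c-a$. Up to factors $\de^{o(1)}$, each side of $R$ lies in a $\de^c\times\de^a$ rectangle pointing along $\theta$ or $\theta^\perp$. So the variables $\Pi(a,c)$ for that direction at the two ends of the side determine each other.

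To specify $R$, first give $p_i$ and $\theta^b$. These determine $\Pi(a,c)$ for both sides at $p_i$. Then give $p_{i+1}$ and $p_{i-1}$. The two flags at $p_i$ have the same function $\phi_i$. Summing over $i$, and using $f_i(1)=s-d_i$ and $a+c=1$, we find that
\begin{align*}
4H(R)&\le\sum_i\big[3f_i(1)+\phi_i(b)-u_{i,1}(a,c)-u_{i,2}(a,c)\big]\\
&=\sum_i\big[2s-d_i+\phi_i(b)-\tfrac12W_{i,1}(a,c)-\tfrac12W_{i,2}(a,c)\big].
\end{align*}
Now use $d_i\ge0$, and apply Lemma \ref{lem.ww} with $t=1$. Its hypothesis is automatic, and its length $e$ depends only on $\phi_i$. If the minimum in \eqref{eq.ww} is attained on $[a_{ij},c_{ij}]$, then $L-2y=1-a_{ij}-c_{ij}$. The terms $\phi_i(b)$ cancel, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm.energy}}

Project $P$ to the plane. By symmetry and pigeonholing, it suffices to count approximate rectangles with $|p_4-p_1|\le|p_2-p_1|\sim\rho$, where $\rho=\de^{a+o(1)}$, and those with all sides $O(\de)$. Those with all sides at most $\de^{1/2-o(1)}$ number at most $|P|\de^{-s-o(1)}\le\de^{-2s-o(1)}$, which is acceptable. So assume that $a<1/2$. Pigeonhole $\theta$ into an arc of length $\de^{1/N}$, let $\Omega$ be the set of remaining rectangles, and uniformise. Lemmas \ref{lem.local} and \ref{lem.rect} now apply.

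Fix a vertex. Write its two intervals as $[y,y+e]$ and $[y+z,y+z+e]$ with $z\ge0$, and put $w=\min\{z,e\}$. Then $w\le1/2$, and the four endpoints have sum at least $4w$.

We claim that the two values of $W$ have sum at least $-2\sg w$. By \eqref{eq.kappa}, both functions $\ka$ are at least $F'-\sg$. If $z\ge e$, then \eqref{eq.window} shows that each value is at least $-\sg e$. If $z<e$, the two functions $\ka$ have nonnegative sum on the overlap of the intervals. The rest of the two integrals is at least $-2\sg z-F(y)-F(y+e)$, and the terms $F$ in \eqref{eq.window} absorb the last two. This proves the claim.

Each vertex therefore contributes at least $4(s-1)w-2\sg w=(6s-8)w$ to the sum in Lemma \ref{lem.rect}. Hence
\[
H(R)\le3s-1+\tfrac12(4-3s)^+=\max\{3s-1,\,1+3s/2\}.\eqno\qed
\]

\subsection{Proof of Theorem \ref{thm.rect}}

Following \cite{DO26}, we use the tangent to the circumscribed circle as a third direction at each vertex. The Cauchy--Schwarz inequality will turn this tangent and the diagonal into the sides of a second rectangle. We then have four directions at each vertex.

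\step{1}{Setup}
Let $\cR$ be the set of rectangles, and let $r=\lg|\cR|$. By pigeonholing, we may assume that each vertex lies in a fixed square of side $\de^{2/N}$. At each vertex consider the directions of the two sides, of the diagonal, and of the perpendicular to the diagonal. They are fixed up to $O(\de^{1/N})$, and they are $\gtrsim\de^{O(\e)}$-separated.

Let $Z(R)$ be the $\de$-cube containing $\Phi(p_1)+\Phi(p_3)$. We may assume that the nonempty fibres of $Z$ on $\cR$ have comparable sizes. Let $\Omega$ be the set of pairs $(R,R')\in\cR^2$ with $Z(R)=Z(R')$, and uniformise it. Then $H(R,R')=2r-H(Z)$. The quadruples
\[
R_1=(p_1,p_3',p_3,p_1'),\qquad R_2=(p_2,p_4',p_4,p_2')
\]
are also $\de$-approximate rectangles. Together they determine $(R,R')$, and each of $R,R',R_1,R_2$ determines $Z$. By submodularity,
\begin{equation}\label{eq.cs}
2r\le H(R)+H(R'),\qquad2r\le H(R_1)+H(R_2).
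\end{equation}

The first side of $R_1$ or $R_2$ has length $\de^{o(1)}$, and its direction is within $O(\de^{1/N})$ of the corresponding diagonal of $R$. So each of the eight points $p\in\{p_i,p_i'\}$ carries four flags, one for each of the directions above. Lemma \ref{lem.local} gives functions $\alpha_{p,j}$ and $\ka_{p,j}$ for $1\le j\le4$. Put
\[
\Lambda=\frac18\sum_p\sum_{j=1}^4\int_0^1\ka_{p,j}^-.
\]

\step{2}{Many rectangles force alignment}
Apply Lemma \ref{lem.rect}, with $s=1$ and $a=0$, to each of $R,R',R_1,R_2$. Each of the $32$ flags is used exactly once. By \eqref{eq.window} and \eqref{eq.cs},
\begin{equation}\label{eq.r1}
4r\le8+\Lambda.
\end{equation}

\step{3}{Alignment limits the number of rectangles}
Write $R^t=(p_1^t,\dots,p_4^t)$. As in Lemma \ref{lem.local}, let $\varrho$ be a weak limit of the step functions $Nh(R^{t'}|R^t)$. Then $\int_0^1\varrho=H(R)$.

Fix a vertex $p_i$ and two other vertices $p_j,p_l$. The right angle in the triangle that they form confines $p_i$ to a line or a circle which depends on $p_j$ and $p_l$. For the three choices of $\{j,l\}$, its tangent at $p_i$ is one side, the other side, or the perpendicular to the diagonal. Let $\pi$ be the projection along the corresponding fixed direction, and let $\alpha_i^{jl}$ be the corresponding function $\alpha$ at $p_i$.

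The gradient in $p_i$ of the right-angle equation has length $\gtrsim\de^\e$, and it varies by $O(\de^{2/N})$. Hence $R^t$, $p_j^{t'}$ and $p_l^{t'}$ leave $O(\de^{-\e})$ values of $(\pi p_i)^{t'}$. Since three vertices determine the fourth, the chain rule gives
\begin{equation}\label{eq.triple}
\varrho\le f_j'+f_l'+\alpha_i^{jl}\quad\text{almost everywhere.}
\end{equation}

We now work at one point of $[0,1]$. Let $\beta_i$ be the second largest of the four numbers $\alpha_{p_i,j}$. At most one of the three numbers $\alpha_i^{jl}$ exceeds $\beta_i$. So there is an index $l(i)\ne i$ such that both pairs containing $l(i)$ give a number at most $\beta_i$. Adding \eqref{eq.triple} for these two pairs, we get
\[
2\varrho\le\sum_jf_j'+f_{l(i)}'-f_i'+2\beta_i.
\]
The map $i\mapsto l(i)$ has a cycle, of length at least two. Averaging over this cycle gives $2\varrho\le\sum_i(f_i'+\beta_i)$.

By \eqref{eq.alpha}, only the largest $\alpha_{p_i,j}$ can exceed $f_i'/2$, and it is at most $f_i'-\beta_i$. Therefore $2\beta_i\le f_i'-\sum_j\ka_{p_i,j}^-$, and so
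\[
4\varrho\le3\sum_if_i'-\sum_{i,j}\ka_{p_i,j}^-.
\]
Integrate this, use $f_i(1)\le1$, and add the same inequality for $R'$. With \eqref{eq.cs} we obtain $r\le3-\Lambda$. Adding \eqref{eq.r1} gives $5r\le11$.\qed

\section{Examples and open questions}

\subsection{Proof of Proposition \ref{prop.sharp}}

The construction extends Orponen's example in \cite{DO26}, which is the case $k=3$ of (2). Fix $k$ distinct directions $v_1,\dots,v_k$ of rational slope. For a scale $\rho$, consider the following $(\rho,s)$-KT sets of size $\sim\rho^{-s}$, each placed in a small fixed square and separated by $10\rho$.
\begin{itemize}
\item The \emph{grid} is an axis-parallel square lattice with spacing $\sim\rho^{s/2}$.
\item If $s\le1$, the set of \emph{type $i$} consists of $\sim\rho^{-s}$ equally spaced points on a segment parallel to $v_i$. If $s>1$, it consists of points at spacing $\sim\rho$ on $\sim\rho^{1-s}$ equally spaced segments parallel to $v_i$.
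\end{itemize}
The projection of each of these sets along $v_i$ is covered by $O(\rho^{-(s+\ka_i)/2})$ intervals of length $\rho$. Here $\ka_i=0$ for the grid, $\ka_i=-\sg$ for type $i$, and $\ka_i=\sg$ for the other types.

Take a partition $0=t_0<\dots<t_n=1$, with $n$ bounded. To each block $[t_j,t_{j+1}]$ assign one of these sets $P_j$, with $\rho=\de^{t_{j+1}-t_j}$. This makes each $\ka_i$ a step function on $[0,1]$. The set $P=\sum_j\de^{t_j}P_j$ is a $(\de,s)$-KT set with $|P|\sim\de^{-s}$.

Let $0\le m\le1$. From a $\de$-net of lines, let $\T_i$ be the tubes which are incident to $P$ and have direction within $c_0\de^{1-m}$ of $v_i$, where $c_0>0$ is a small constant. Their union is $(M,c_0)$-$k$-ends with $M\sim\de^{-m}$.

Let $[a,c]$ be a union of blocks of total length $1-m$; we call it the \emph{window} for $\T_i$. Then $P$ is covered by $\de^c\times\de^a$ rectangles parallel to $v_i$ whose number has exponent $sa+\frac12\int_a^c(s+\ka_i)$. Each of them meets $O(M\de^{c-1})$ tubes of $\T_i$. Therefore
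\[
|\T_i|\lesssim M|P|^{1/2}\de^{-g_i/2},\qquad g_i=sa+(2-s)(1-c)+\int_a^c\ka_i,
\]
and $\gamma_k(s)\le\max_ig_i/(2m)$. The formula for $g_i$ is unchanged if we reverse $[0,1]$ and replace $s$ by $2-s$. So we may assume that $s=\sg$. Below, blocks are subdivided at the ends of the windows.

(1) Use grids only, and the window $[m,1]$. Then $g_i=\sg m$.

(2) Let $s=1$ and $m=1-1/k$. Put type $i$ on $[(i-1)/k,i/k]$, and use this interval as the window for $\T_i$. Then $g_i=1-2/k$.

(3) Let $m=1/3$ and $q=(3\sg-2)/(4\sg)>0$. Put $y_i=q^{i-1}m$ for $i<k$, and $y_k=0$. Use type $i$ on $[m-y_i,m-y_{i+1}]$ for $i<k$, type $k$ on $[1-y_{k-1},1]$, and grids in between. With the windows $[m-y_i,1-y_i]$ we get
\[
g_i=\sg m-(3\sg-2)y_i+2\sg y_{i+1}\quad(i<k),\qquad g_k=\sg m-\sg y_{k-1}.
\]
All of these are smaller than $\sg m$.

(4) Let $e=1/(3\sg)$, $m=1-e$ and $w=m/\sg$, so that $e\le1-e\le w\le2e\le1$. Use types $1$, $2$, $3$ on $[0,e]$, $[e,w]$, $[w,1]$, with the windows $[0,e]$, $[e,2e]$, $[1-e,1]$. Then $g_1=g_2=g_3=2m-\sg$, which gives the first inequality. The second is equivalent to $(3\sg-2)^2\ge0$.\qed

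\subsection{Open questions}

Our results show that three ends give \eqref{eq.bench} when $\sg\le1/2$, and do not when $\sg>2/3$. We expect that the threshold is $2/3$, as it is for four ends, but we have not proved this. The obstacle is that \eqref{eq.simple} gives no control over the position of the interval on which a family is aligned with $P$.

The same lack of control is responsible for the term $\Lambda$ in \eqref{eq.r1}. If the two intervals at each vertex in Lemma \ref{lem.rect} could be taken equal, then \eqref{eq.kappa} and \eqref{eq.window} would give the conjectured exponent $2$ in Theorem \ref{thm.rect}. The train-track examples of \cite{DO26} show that any such argument must use the separation of the vertices.

\end{document}
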